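\documentclass[aps,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{result}{Result}

\begin{document}

\title{Saturation and breakdown of large scale dynamics in surface growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives exact results on the roughness of surfaces that evolve according to the two-dimensional Kuramoto-Sivashinsky equation with an additional conserved nonlinearity of strength $\alpha$. Simulations have suggested that the roughness saturates only for $-0.14\lesssim\alpha\lesssim5$. It is shown here that the boundedness of the dynamics is decided by the sign of $\alpha$.
For every $\alpha>0$, global weak solutions exist whose mean square slope, averaged over long times, is at most $5(1+\alpha)^2/(16\alpha^3)$ for every system size $L$. After a time $L$ their roughness is at most of order $L$, however rough the initial surface. This time is optimal up to a constant factor, so the slowest relaxation rate of steep relief is proportional to the smallest wave number.
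For every $\alpha<0$, a sinusoidal ripple of suitable wavelength and large enough amplitude blows up in finite time. For $-5<\alpha<-3/4$ its amplitude may be arbitrarily small.
\end{abstract}
\maketitle

\section*{Introduction}

Surfaces formed by deposition or by ion erosion often carry a pattern of a definite size on top of a disordered relief of much longer range. A continuum model of such a process should explain why the pattern stops coarsening, how large the relief can become, and how long it takes to relax. For models with a linear instability, most answers to these questions come from simulations.

The model considered here is the generalized Kuramoto-Sivashinsky (KS) equation
\begin{equation}
\partial_t h=-\nabla^2h-\nabla^4h-\alpha\nabla^2(\nabla h)^2+(\nabla h)^2
\label{eq:gks}
\end{equation}
for the height $h(\boldsymbol r,t)$ over a periodic square of side $L$. It describes amorphous film growth \cite{raible} and ion beam sputtering \cite{castro}. Its last term is the Kardar-Parisi-Zhang (KPZ) nonlinearity. The KS equation is the case $\alpha=0$. The conserved KS equation, which has no KPZ term and coarsens indefinitely, is the limit $\alpha\to\infty$.

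Juknevi\v{c}ius, Ruseckas and Armaitis \cite{jra}, extending Ref.~\cite{jukn}, simulated (\ref{eq:gks}) for $-0.12\le\alpha\le5$ and $L\lesssim711$. They found a saturated regime with a surface spectrum $S(k)\propto k^{-\gamma}$ at small $k$. The roughness fluctuations in this regime have a cut-off frequency $f_0\propto k_0^{\xi}$, where $k_0=2\pi/L$. They also reported that saturation fails for larger $\alpha$, and that growing gradients make the computation unstable for $\alpha<-0.14$. In one dimension, simulations and scaling estimates indicate that the KPZ term interrupts coarsening \cite{mcc06}; see also Ref.~\cite{benlahsen}. For $\alpha<0$ the two nonlinearities cancel at the wave number $|\alpha|^{-1/2}$, and finite-time blow-up has been raised as a possible consequence \cite{mcc08}.

Rigorous work has dealt mostly with one dimension \cite{bgr} or with the conserved equation. For the latter, Stein and Winkler \cite{sw} and Bl\"omker and Romito \cite{br} used integrals of exponentials of the height. Winkler \cite{winkler} used such an integral to construct weak solutions in up to three dimensions. He also obtained an absorbing set for radial solutions when the instability is weak. Global smoothness is open even in one dimension \cite{lee}. For the one-dimensional KS equation, slope bounds growing logarithmically with $L$ \cite{gjo} or with time \cite{li} are known. We are not aware of an earlier size-independent bound for (\ref{eq:gks}) in two dimensions, or of a proof of blow-up for it.

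The purpose of this paper is to replace the numerically found range of saturation by a proved one, and to derive an exact relation between the largest length and time scales. The exponential weight and the time discretization used below come from the works just cited. What is added is an estimate that is uniform in $L$ in the presence of the instability and of the KPZ term, the sharp relaxation time, and the blow-up. The fitted exponents $\gamma$ and $\xi$ of the chaotic state are bounded here, but not computed.

The article proceeds as follows. Sec.~\ref{sec:sat} bounds the growth velocity and the roughness for $\alpha>0$. Sec.~\ref{sec:dyn} determines the relaxation time. Sec.~\ref{sec:exist} constructs the global solutions to which these results apply. Sec.~\ref{sec:neg} treats $\alpha<0$, and Sec.~\ref{sec:sum} summarizes the findings and the remaining questions.

\section{Surface roughness: growth velocity and saturation}
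\label{sec:sat}

Spatial averages are written as $\av{f}=\bar f$. The roughness, its saturated value and the mean absolute roughness are
\begin{equation}
w=\av{(h-\bar h)^2}^{1/2},\qquad
w_{\rm sat}=\limsup_{T\to\infty}\frac1T\int_0^Tw\dd t,\qquad
w_{\rm a}=\av{|h-\bar h|}\le w .
\end{equation}
Throughout, $L\ge1$ and the initial surface $h_0$ is smooth. Until Sec.~\ref{sec:neg} we take $\alpha>0$. In this section and the next, $C$ and $c$ denote positive constants that depend on $\alpha$ only.

\subsection{Exponentially weighted averages}

Put $u=\alpha h$, $q=(\nabla u)^2$, $\mu=\nabla^2u+q$ and $b=1+1/\alpha$. Then (\ref{eq:gks}) becomes
\begin{equation}
\partial_tu=N(u):=-\nabla^2\mu-\mu+bq=(\alpha^{-1}-\nabla^2)\mu-b\nabla^2u .
\label{eq:u}
\end{equation}
Define
\begin{equation}
Z(u)=\ln\av{\e^u},\qquad \rho=\e^{u-Z},\qquad \av{f}_u=\av{\rho f},\qquad
D=\av{q},\qquad I=\av{q}_u .
\end{equation}
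The convex functional $Z$ is a smoothed maximum of $u$. Since $\nabla^2\e^u=\mu\,\e^u$, integration by parts gives, for any smooth $f$,
\begin{equation}
\av{\mu}_u=0,\qquad \av{\nabla^2f}_u=\av{\mu f}_u=-\av{\nabla u\cdot\nabla f}_u .
\label{eq:parts}
\end{equation}
In particular,
\begin{equation}
\av{N(u)}_u=bI-\av{\mu^2}_u .
\label{eq:Nu}
\end{equation}

The last term controls $I^2$ with a constant that does not involve $L$. The computation is of the Bochner type familiar from the study of Fisher information \cite{villani}. By (\ref{eq:parts}),
\[
\av{\mu^2}_u=-\av{\nabla u\cdot\nabla\nabla^2u}_u-\av{\nabla u\cdot\nabla q}_u .
\]
Inserting $\nabla u\cdot\nabla\nabla^2u=\frac12\nabla^2q-|\nabla\nabla u|^2$ and using (\ref{eq:parts}) again, one finds
\begin{equation}
\av{\mu^2}_u=\av{|\nabla\nabla u|^2}_u+\tfrac12\av{\mu q}_u .
\label{eq:bochner}
\end{equation}
In two dimensions $|\nabla\nabla u|^2\ge\frac12(\mu-q)^2$, so
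\begin{equation}
\av{q^2}_u\le\av{\mu^2}_u+\av{\mu q}_u .
\label{eq:q2}
\end{equation}
Subtracting the variance of $q$ and using $\av{\mu}_u=0$ gives
\begin{equation}
I^2\le\av{\mu^2+\mu(q-I)-(q-I)^2}_u\le\tfrac54\av{\mu^2}_u .
\label{eq:key}
\end{equation}
Hence every smooth $u$ satisfies
\begin{equation}
\av{N(u)}_u\le bI-\tfrac45I^2=V-\tfrac45\left(I-\tfrac58b\right)^2,\qquad V:=\tfrac5{16}b^2 .
\label{eq:speed}
\end{equation}

A version of this bound relative to a smooth reference profile $\varphi$ is also needed. Let $v=u-\varphi$, let $\mu_v$ and $I_v$ be formed from $v$, and set
\[
\Lambda=1+\max\left[(\nabla\varphi)^2+|\nabla^2\varphi|\right],\qquad m=\av{\mu_v^2}_v^{1/2}.
\]
Then $\mu=\mu_v+2\nabla v\cdot\nabla\varphi+(\nabla\varphi)^2+\nabla^2\varphi$, and
\begin{align}
\av{N(u)}_v&=-\av{(\mu_v+1)\mu}_v+b\av{(\nabla v+\nabla\varphi)^2}_v\nonumber\\
&\le-m^2+(m+1)\left(2\sqrt{\Lambda I_v}+\Lambda\right)+2b(I_v+\Lambda)\le C\Lambda^2 .
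\label{eq:relative}
\end{align}
The last step uses Young's inequality and $I_v\le\sqrt5\,m/2$, which is (\ref{eq:key}) for $v$.

\subsection{Bounds on the slope and the roughness}

Along a smooth solution $\mathrm dZ/\mathrm dt=\av{N(u)}_u$. Therefore (\ref{eq:speed}), and (\ref{eq:relative}) with $\varphi=u_0=\alpha h_0$, give
\begin{gather}
Z(u(t))+\tfrac45\int_s^t\left(I-\tfrac58b\right)_+^2\dd t'\le Z(u(s))+V(t-s),
\label{eq:adm1}\\
Z(u(t)-u_0)\le C\Lambda^2t ,
\label{eq:adm2}
\end{gather}
where $x_\pm=\max(\pm x,0)$.

Solutions are not known to stay smooth, so we use a wider class. A solution $u\in L^2_{\rm loc}([0,\infty);H^1)$ of (\ref{eq:u}) in the sense of distributions, with initial value $u_0$, is called \emph{admissible} if (\ref{eq:adm1}) and (\ref{eq:adm2}) hold for all $s<t$ in a set of full measure that contains $0$. Times in this set are called \emph{regular}. The set is chosen so that at these times $u(t)$ lies in $H^1$ and agrees with the time-continuous version of the distribution $u$. A smooth solution satisfies these conditions, and the bounds derived from them, for as long as it exists.

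\begin{result}
For every $\alpha>0$, $L\ge1$ and $h_0$ there is an admissible solution defined for all $t\ge0$. Every admissible solution satisfies, for all $T>0$,
\begin{equation}
\frac1T\int_0^T\av{(\nabla h)^2}\dd t\le v_\alpha+\frac{\max h_0-\bar h_0}{T},
\qquad v_\alpha=\frac{5(1+\alpha)^2}{16\,\alpha^3}.
\label{eq:res1}
\end{equation}
Consequently the long-time growth velocity is at most $v_\alpha$, and $w_{\rm sat}\le\sqrt{v_\alpha}\,L/2\pi$.
\end{result}

Existence is proved in Sec.~\ref{sec:exist}. For the bound, averaging (\ref{eq:u}) gives $\mathrm d\bar u/\mathrm dt=D/\alpha$. By Jensen's inequality $M:=Z(u)-\bar u\ge0$, and (\ref{eq:adm1}) becomes
\begin{equation}
M(t)+\int_s^t\left[\frac D\alpha+\tfrac45\left(I-\tfrac58b\right)_+^2\right]\dd t'\le M(s)+V(t-s).
\label{eq:M}
\end{equation}
Now $D=\alpha^2\av{(\nabla h)^2}$, $M(0)\le\alpha(\max h_0-\bar h_0)$ and $v_\alpha=V/\alpha$, which proves (\ref{eq:res1}). The two consequences follow from $\mathrm d\bar h/\mathrm dt=\av{(\nabla h)^2}$ and the Poincar\'e inequality $k_0^2w^2\le\av{(\nabla h)^2}$.

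In words, the highest points of the surface rise at a bounded speed, and the mean height cannot overtake them. Whatever non-stationary behaviour occurs above $\alpha=5$, it cannot be a growth of the time-averaged roughness or slope without bound.

For large $\alpha$, (\ref{eq:res1}) bounds the long-time average of $D$ by approximately $5\alpha/16$. Mounds of the conserved KS equation have the shape $u\approx-r^2/4$, so an array of such mounds of radius $\ell$ has $D\sim\ell^2$. In this picture, coarsening must stop at $\ell\lesssim\sqrt\alpha$, whatever the system size.

\section{Dynamics of roughness on large scales}
\label{sec:dyn}

The transient in (\ref{eq:res1}) depends on the initial surface. In fact this dependence disappears after a time proportional to $L$.

\begin{result}
Let $\alpha>0$.

(a) There is a constant $C_1$, independent of $L$ and $h_0$, such that every admissible solution satisfies
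\begin{equation}
w_{\rm a}(t)\le C_1L,\qquad \frac1T\int_t^{t+T}\av{(\nabla h)^2}\dd t'\le v_\alpha+\frac{C_1L}{T}
\label{eq:res2}
\end{equation}
for all regular $t\ge L$ and all $T>0$.

(b) For each $K>0$ there are $c_K,L_K>0$ with the following property. If $L\ge L_K$ and $h_0=(K/k_0)\cos k_0x$, then every admissible solution has $w_{\rm a}(t)\ge KL/20$ for all regular $t\le c_KL$.
\end{result}

By (a), the average of $w$ over any window $[t,t+L]$ with $t\ge L$ is also at most $CL$. Let $\tau_{\rm rel}(L)$ be the least time after which all admissible solutions satisfy $w_{\rm a}\le C_1L$ at their regular times. Taking $K=40C_1$ in (b), one obtains for large $L$
\begin{equation}
cL\le\tau_{\rm rel}(L)\le L,\qquad\text{that is,}\qquad \tau_{\rm rel}^{-1}\asymp k_0 .
\label{eq:disp}
\end{equation}
The exponent in this relation is exactly $1$ for every $\alpha>0$.

\subsection{The coarse-grained surface}

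Let $G(\boldsymbol r)\propto\exp(-\sqrt{1+r^2}/r_0)$ have unit integral over the plane. For $r_0\ge1$, its derivatives of orders one to three are bounded by a numerical constant times $G/r_0$. Fix $r_0=r_0(\alpha)$ so large that $\alpha|\nabla^2G|\le G/2$, and let $\tilde u=G*u$. Then
\[
\partial_t\tilde u=\alpha^{-1}\left[(1-\alpha\nabla^2)G\right]*q-\sum_j\left[\partial_j(1+\nabla^2)G\right]*\partial_ju ,
\]
and therefore
\begin{equation}
\partial_t\tilde u\ge\frac{G*q}{2\alpha}-C\,G*|\nabla u|\ge\frac{(\nabla\tilde u)^2}{4\alpha}-C .
\label{eq:HJ}
\end{equation}
The same formula, together with $\av{|u(\cdot+\boldsymbol r)-u|^2}\le r^2D$, also gives
\begin{equation}
\av{|\partial_t\tilde u|}\le C(1+D),\qquad\av{(u-\tilde u)^2}\le CD .
\label{eq:moll}
\end{equation}

We integrate (\ref{eq:HJ}) along straight lines, as in the Hopf-Lax formula; comparison with that formula is used for the KS equation in Ref.~\cite{li}. Along a line with velocity $\boldsymbol p$, the rate of change of $\tilde u$ is at least $-\alpha p^2-C$. Start at the maximum of $\tilde u$ at time $s$, end at an arbitrary point at time $t$, and average over the end point. This gives
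\begin{equation}
\bar u(t)\ge\max\tilde u(s)-\frac{\alpha L^2}{t-s}-C(t-s).
\label{eq:fill}
\end{equation}

Next we compare $\max\tilde u$ with $Z$. Since $\av{\rho\ln\rho}\ge0$,
\[
Z=\av{\rho u}-\av{\rho\ln\rho}\le\max\tilde u+\av{\rho^2}^{1/2}\av{(u-\tilde u)^2}^{1/2}.
\]
Ladyzhenskaya's inequality states that $\av{f^4}\le C\av{f^2}\av{f^2+L^2(\nabla f)^2}$. For $f=\sqrt\rho$ it gives $\av{\rho^2}\le C(1+L^2I)$. With $B=1+D+I^2$ and (\ref{eq:moll}), it follows that $Z\le\max\tilde u+CLB^{3/4}$. Combining this at time $s$ with (\ref{eq:adm1}) and (\ref{eq:fill}), one obtains for regular $s<t$
\begin{equation}
M(t)\le CL\,B(s)^{3/4}+\frac{\alpha L^2}{t-s}+C(t-s).
\label{eq:forget}
\end{equation}

\subsection{Relaxation time}

Suppose that $M(t_0)=LX$ at a regular time $t_0$, with $X\ge1$, and put $\tau=LX^{-1/8}$. By (\ref{eq:M}), the integral of $B$ over $(t_0,t_0+\tau)$ is at most $C(\tau+LX)$. This interval therefore contains a regular time $s$ with $B(s)\le CX^{9/8}$. For regular $t\in(t_0+2\tau,t_0+3\tau)$, (\ref{eq:forget}) then gives
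\[
M(t)\le CL\left(X^{27/32}+X^{1/8}+1\right)\le\tfrac12LX ,
\]
provided that $X$ exceeds some $X_*=X_*(\alpha)$.

Repeat this step until $M\le X_*L$. The values of $X$ at least halve at each step, so the total time needed is at most
\[
3LX_*^{-1/8}\big/\left(1-2^{-1/8}\right).
\]
This is less than $L$ once $X_*$ is large enough. Thus every regular time $t_0$ is followed, within a time $L$, by a regular time at which $M\le X_*L$.

Given a regular $t\ge L$, choose a regular $t_0\in[\max(0,t-2L),\,t-L]$. Then (\ref{eq:M}) shows that
\[
M(t)\le(X_*+2V)L .
\]
The second bound in (\ref{eq:res2}) now follows from (\ref{eq:M}). For the first, note that any function $f$ with $\bar f\ge0$ satisfies
\begin{equation}
\av{|f|}\le2\av{f_+}\le2Z(f)+2 ,
\label{eq:L1}
\end{equation}
because $Z(f)\ge0$ and $(f-Z)_+\le\e^{f-Z}$. Taking $f=u-\bar u$ completes the proof of (a).

For (b), the profile $u_0$ has $\Lambda\le1+\alpha^2K^2+2\pi\alpha K$, uniformly in $L$. The function $f=u(t)-u_0$ has nonnegative mean, so (\ref{eq:adm2}) and (\ref{eq:L1}) give $\av{|h(t)-h_0|}\le C(1+\Lambda^2t)$. Hence
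\[
w_{\rm a}(t)\ge\av{h(t)\cos k_0x}\ge\frac{KL}{4\pi}-C(1+\Lambda^2t).
\]
The right-hand side exceeds $KL/20$ if $L$ is large and $t/L$ is small.

\subsection{Consequences for the spectra}

The relation (\ref{eq:disp}) concerns steep relief. The saturated regime itself is constrained in two ways. First, with the normalization $w^2=\int S(k)\dd k/2\pi$, Result~1 bounds the long-time average of $\int k^2S(k)\dd k/2\pi$ by $v_\alpha$. A law $S\propto k^{-\gamma}$ that extends down to $k_0$ with an $L$-independent amplitude therefore requires $\gamma<3$.

Second, (\ref{eq:moll}) and (\ref{eq:res1}) give, for every lag $\tau\ge0$,
\begin{equation}
\limsup_{T\to\infty}\frac1T\int_0^T\av{|h(t+\tau)-h(t)|}\dd t\le C(1+\tau).
\end{equation}
The same bound follows for the increments of $w_{\rm a}$ and of every Fourier amplitude. If one of these quantities changes on average by an amount of order $L^\chi$, $\chi>0$, within a correlation time, that time is at least $cL^\chi$ for large $L$. The corresponding frequency exponent thus obeys $\xi\ge\chi$.

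\section{Continuation of solutions to all times}
\label{sec:exist}

Admissible solutions are constructed by implicit time stepping, as was done for the conserved equation in Ref.~\cite{winkler}. Bounds in this section may depend on $L$, $h_0$ and the final time $T$. Let $R=(\alpha^{-1}-\nabla^2)^{-1}$. Both $R$ and $R\nabla^2=\alpha^{-1}R-1$ are bounded on $C^0$ and on $L^2$.

\subsection{A single time step}

We claim that for any smooth $F$ and $\tau>0$ the equation $u-F=\tau N(u)$ has a smooth solution. Two standard facts are used.

The first is Harnack's inequality \cite{as}. If $\nabla^2\psi=P\psi$ and $\psi>0$ on the two-dimensional torus, then $\max\psi/\min\psi$ is bounded in terms of $L$ and $\|P\|_{L^2}$.

The second is the Leray-Schauder theorem (Theorem~11.6 of Ref.~\cite{gt}). Suppose that a continuous compact map $\mathcal T(\theta,f)$, $0\le\theta\le1$, of a Banach space vanishes at $\theta=0$ and has uniformly bounded fixed points. Then it has a fixed point at $\theta=1$.

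For continuous $f$ with zero mean, put $P=\theta R[(f-F)/\tau+b\nabla^2f]$. Let $\mathcal T(\theta,f)$ be the logarithm of the ground state of $-\nabla^2+P$, normalized to zero mean. The map $\mathcal T$ is compact on $C^0$ by Harnack's inequality and elliptic regularity. It is continuous because the ground state is simple, and it vanishes at $\theta=0$.

Take a fixed point with $\theta>0$. Since $R1=\alpha$, adding a constant to it absorbs the ground state energy. The resulting function $u$ satisfies
\begin{equation}
\mu=\theta R\left[(u-F)/\tau+b\nabla^2u\right],
\label{eq:homotopy}
\end{equation}
and is smooth by elliptic regularity. Apply $\alpha^{-1}-\nabla^2$ and take the weighted average. Convexity of $Z$, $\theta\le1$ and (\ref{eq:key}) give
\begin{equation}
Z(u)-Z(F)\le\av{u-F}_u\le\tau\left(bI-\av{\mu^2}_u\right)\le\tau V .
\label{eq:step}
\end{equation}
The unweighted average gives $\tau D/\alpha=\theta(\bar u-\bar F)$. Hence $0\le\bar u-\bar F\le Z(F)-\bar F+\tau V$, and $u$ is bounded in $H^1$ uniformly in $\theta$. By (\ref{eq:homotopy}), $\mu$ is bounded in $L^2$. Harnack's inequality for $\psi=\e^u$ then bounds the fixed points in $C^0$. At $\theta=1$, (\ref{eq:homotopy}) is the required equation.

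\subsection{The limit of small steps}

Iterate the step from $u_0$, and let $u_\tau(t)=u^n$ for $(n-1)\tau<t\le n\tau$. Summing (\ref{eq:step}) gives the discrete form of (\ref{eq:adm1}). Convexity of $Z$ and (\ref{eq:relative}) give the discrete form of (\ref{eq:adm2}). As in (\ref{eq:M}), $\bar u_\tau$ and $Z(u_\tau)$ are bounded on $[0,T]$, and $u_\tau$ is bounded in $L^2(0,T;H^1)$, uniformly in $\tau\le1$.

By (\ref{eq:key}), $bI\le\frac12\av{\mu^2}_u+C$, so (\ref{eq:step}) also bounds $\int_0^T\av{\mu^2}_u\dd t$. Together with (\ref{eq:bochner}) and (\ref{eq:q2}), this gives
\begin{equation}
\int_0^T\av{\e^{u_\tau}\left(q_\tau^2+|\nabla\nabla u_\tau|^2\right)}\dd t\le C .
\label{eq:high}
\end{equation}
The difference quotients $N(u_\tau)$ are bounded in $L^1(0,T;H^{-4})$. Piecewise constant functions with this property that are bounded in $L^2(0,T;H^1)$ are relatively compact in $L^2(0,T;L^2)$ (Theorem~1 of Ref.~\cite{dj}). We pass to a convergent subsequence.

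To take the limit in the nonlinear terms, the gradients must not concentrate in deep valleys. Multiply the scheme by $Ru^n$, use the second form of (\ref{eq:u}), and write $Q_n=\av{u^nRu^n}\ge0$. Since $0\le-R\nabla^2\le1$ as an operator,
\[
\frac{Q_n-Q_{n-1}}{2\tau}\le\av{u^nq^n}+b\av{(u^n)^2}.
\]
Here $uq=u_+q-u_-q$ and $u_+q\le\e^uq$. Summing over $n$ and using (\ref{eq:high}), one finds
\begin{equation}
\int_0^T\av{|u_\tau|\,q_\tau}\dd t\le C .
\label{eq:tail}
\end{equation}

Let $\zeta_j$ be a smooth function with $0\le\zeta_j'\le1$ that equals $s$ for $|s|\le j$ and has $\zeta_j'=0$ for $|s|\ge2j$. By (\ref{eq:high}), $\zeta_j(u_\tau)$ is bounded in $L^2(0,T;H^2)$. It converges in $L^2(0,T;L^2)$, hence also in $L^2(0,T;H^1)$. By (\ref{eq:tail}),
\[
\int_0^T\av{|\nabla u_\tau-\nabla\zeta_j(u_\tau)|^2}\dd t\le C/j .
\]
Thus $u_\tau$ converges strongly in $L^2(0,T;H^1)$, and the limit solves (\ref{eq:u}).

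A diagonal subsequence converges for all $T$, and converges in $H^1$ at almost every time. In two dimensions the map $f\mapsto\e^f$ is continuous from $H^1$ to $L^1$, by Trudinger's inequality. The values of $Z$ therefore converge at these times, and Fatou's lemma handles the term containing $I$. The limit satisfies (\ref{eq:adm1}) and (\ref{eq:adm2}), which completes the proof of Result~1.

\section{Dynamics of roughness for negative parameter values}
\label{sec:neg}

Now let $\alpha=-a^2$ with $a>0$. Eq.~(\ref{eq:gks}) is semilinear and parabolic, so smooth data have a unique smooth solution on a maximal interval $[0,t_{\rm b})$. \emph{Blow-up} means that $t_{\rm b}<\infty$. We consider ripples that depend only on $x$ and have period $2\pi/k$, where $k$ is a multiple of $k_0$ with
\begin{equation}
\tfrac34<a^2k^2<1 .
\label{eq:window}
\end{equation}
Such a $k$ exists whenever $L\ge47a$. By uniqueness the solution keeps this form. Constants in this section depend only on $a$ and $k$.

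Write $g=h-\bar h=\sum_{n\ne0}g_n\e^{\mathrm inkx}$, and define
\begin{equation}
E=\sum_{n\ne0}\lambda_n|g_n|^2,\qquad\lambda_n=\frac{a^2n^2k^2}{1-a^2n^2k^2}.
\end{equation}
By (\ref{eq:window}), $\lambda:=\lambda_1>3$, while $-\frac32<\lambda_n<-1$ for $|n|\ge2$. With $w_1^2=2|g_1|^2$, it follows that
\begin{equation}
E\le\lambda w^2,\qquad E\le(1+\lambda)w_1^2-w^2 .
\label{eq:cone}
\end{equation}
A pure sinusoid of wave number $k$ has $E=\lambda w^2$.

\begin{result}
Let $\alpha=-a^2<0$ and let $k$ satisfy (\ref{eq:window}).

(a) There are $w_*,c>0$ such that every ripple with $E(0)\ge w(0)^2\ge w_*^2$ blows up, with
\begin{equation}
t_{\rm b}\le\frac1{c\,w(0)},\qquad w(t)\ge\frac{c\,w(0)}{1-c\,w(0)\,t}\quad\text{for }t<t_{\rm b}.
\label{eq:res3}
\end{equation}

(b) If in addition $\frac15<k^2<1$, every ripple with $E(0)>0$ blows up.
\end{result}

Part (a) covers all sinusoids of large enough amplitude, for every $\alpha<0$. Part (b) covers sinusoids of any nonzero amplitude. A suitable $k$ for (b) exists when $-5<\alpha<-3/4$ and $L$ is large.

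\subsection{Two balance equations}

With $\sigma_n=n^2k^2-n^4k^4\le\frac14$, the modes obey
\begin{equation}
\dot g_n=\sigma_ng_n+(1-a^2n^2k^2)\,(g_x^2)_n .
\label{eq:modes}
\end{equation}
The nonlinear contribution to $\dot E$ is $-2a^2\av{g_{xx}g_x^2}=0$. (Without the linear terms the slope obeys the Rosenau-Hyman equation \cite{rh}, and $E$ is a quadratic invariant of it.) Since $2\lambda_n\sigma_n\ge n^4k^4$ for all large $|n|$,
\begin{equation}
\dot E=2\sum_{n\neq0}\lambda_n\sigma_n|g_n|^2\ge\av{g_{xx}^2}-Cw^2 .
\label{eq:E}
\end{equation}
Thus the damping of short waves \emph{increases} $E$. From (\ref{eq:modes}) and $|(g_x^2)_1|\le\av{g_x^2}$ we also have
\begin{equation}
\frac{\mathrm dw_1^3}{\mathrm dt}\le\tfrac34w_1^3+3w^2\av{g_x^2}.
\label{eq:w1}
\end{equation}

The second balance is a truncated form of the identity for $\av{h^3}$ used for the conserved equation in Ref.~\cite{br}. For a constant $A>0$, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(s)=A^2\ln\cosh(s/A)$. Then
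\[
|\Phi|\le\tfrac12As^2,\qquad0\le\Phi'\le\tfrac12s^2,\qquad|\Phi''|\le A,\qquad
\Phi'''=1-\tanh^2(s/A),\qquad|\Phi''''|\le2\Phi'''/A .
\]
Integration by parts gives $\frac{\mathrm d}{\mathrm dt}\av{\Phi(g)}=\av{\Phi''(g)(g_x^2-g_{xx}^2)}+J$, where
\[
J=\av{\left(\tfrac23a^2\Phi'''+\tfrac13\Phi''''\right)g_x^4}+\av{\Phi'g_x^2}-\av{\Phi'}\av{g_x^2}.
\]

By (\ref{eq:window}), we can fix $\kappa$ with $\frac12<\kappa<\frac23a^2k^2<\frac23$. There is an $A_*$ such that the coefficient of $g_x^4$ is at least $\kappa\Phi'''/k^2$ for $A\ge A_*$. Suppose also that $A^2\ge3w^2$. Since $\ln\cosh s\ge\frac12\tanh^2s$, we then have $\Phi'\ge2\kappa w^2(1-\Phi''')$. Using $g_x^4\ge2k^2w^2g_x^2-k^4w^4$, $\av{\Phi'}\le\frac12w^2$ and $k^2w^2\le\av{g_x^2}$, one obtains
\begin{equation}
J\ge\left(2\kappa-\tfrac12\right)w^2\av{g_x^2}-\kappa k^2w^4\ge\left(\kappa-\tfrac12\right)w^2\av{g_x^2}.
\label{eq:J}
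\end{equation}

For a starting time $t_0$, define the nondecreasing quantity
\begin{equation}
Y(t)=w(t_0)^3+\int_{t_0}^tw^2\av{g_x^2}\dd t',\qquad\text{so that}\qquad\dot Y\ge k^2w^4 .
\label{eq:Y}
\end{equation}
Integrate the balance for $\av{\Phi(g)}$, using (\ref{eq:J}) and $k^2\av{g_x^2}\le\av{g_{xx}^2}$. Whenever $A\ge A_*$ and $A^2\ge3\max_{[t_0,t]}w^2$, the result is
\begin{equation}
Y(t)\le CA\left[w(t_0)^2+w(t)^2+\int_{t_0}^t\av{g_{xx}^2}\dd t'\right].
\label{eq:cubic}
\end{equation}

\subsection{Blow-up in finite time}

For (a), take $t_0=0$ and $t<\min(t_{\rm b},t_*)$, where $t_*\le1$ is a small constant. By (\ref{eq:w1}), $w_1^3\le CY$. By (\ref{eq:cone}), (\ref{eq:E}) and $E(0)\ge0$,
\[
w(t)^2\le(1+\lambda)w_1(t)^2+C\int_0^tw^2\dd t' .
\]
For small $t_*$ this yields $\max_{[0,t]}w^2\le CY(t)^{2/3}$.

For each fixed $t$ we may therefore use $A=C_2Y(t)^{1/3}$ in (\ref{eq:cubic}), with a constant $C_2\ge1$, provided that $w_*\ge A_*$. The hypothesis $E(0)\ge w(0)^2$, together with (\ref{eq:E}) and (\ref{eq:cone}), gives
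\[
w(0)^2+\int_0^t\av{g_{xx}^2}\dd t'\le E(t)+C\int_0^tw^2\dd t'\le\lambda w(t)^2+CtA^2 .
\]
Hence (\ref{eq:cubic}) becomes $A^2\le Cw(t)^2+CtA^2$. After decreasing $t_*$ once more, we conclude that
\begin{equation}
w(t)\ge cY(t)^{1/3},\qquad\text{and so}\qquad\dot Y\ge cY^{4/3}.
\label{eq:riccati}
\end{equation}
Integration gives $Y(t)^{-1/3}\le w(0)^{-1}-ct$. If $w_*$ is so large that $1/(cw_*)<t_*$, the right-hand side vanishes before $t_*$. This proves (\ref{eq:res3}).

For (b), rewrite the identity in (\ref{eq:E}) as
\[
\dot E=2\sigma_1E+2\sum_{|n|\ge2}|\lambda_n|(\sigma_1-\sigma_n)|g_n|^2 .
\]
Here $\sigma_1>0$ because $k^2<1$. Because $k^2>\frac15$,
\[
\sigma_1-\sigma_n=(n^2-1)k^2\left[(n^2+1)k^2-1\right]\ge cn^4\qquad(|n|\ge2).
\]
Thus $E$ stays positive and grows at least exponentially. Since $\lambda w_1^2\le E+\frac32\sum_{|n|\ge2}|g_n|^2$, we also have $\dot E\ge c\av{g_{xx}^2}$.

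Suppose that $t_{\rm b}=\infty$. Then $w\to\infty$ by (\ref{eq:cone}), and we choose $t_0$ so that $w\ge1$ from $t_0$ on. For these times $w_1^3\le w^4\le k^{-2}w^2\av{g_x^2}$, so (\ref{eq:w1}) gives $w_1^3\le CY$. As $E>0$, (\ref{eq:cone}) then gives $w^3\le CY$. For large $t$ we may again take $A=C_2Y(t)^{1/3}$ in (\ref{eq:cubic}). The integral there is at most $CE(t)\le Cw(t)^2$, and $w(t_0)\le w(t)$. Hence (\ref{eq:riccati}) holds for all large $t$. This forces $Y$ to diverge at a finite time, which is a contradiction.

\section{Summary and outlook}
\label{sec:sum}

The sign of $\alpha$ separates two kinds of large scale behaviour in the generalized KS equation (\ref{eq:gks}). For every $\alpha>0$, the mean square slope and the growth velocity obey the size-independent bound (\ref{eq:res1}). Any initial relief is reduced to an amplitude of order $L$ or less within a time $L$, and (\ref{eq:disp}) shows that this time is sharp up to a constant. There is thus no upper threshold in $\alpha$ beyond which the roughness becomes unbounded.

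For every $\alpha<0$, some smooth surfaces blow up in finite time once $L\ge47\sqrt{|\alpha|}$. At $\alpha=-0.12$ this includes all system sizes simulated in Ref.~\cite{jra}. The stationary regime seen there, reached from nearly flat surfaces, therefore does not attract all initial conditions. The value $\alpha\approx-0.14$ is not the point at which blow-up first becomes possible.

Several questions remain. The bound $w_{\rm sat}=O(L)$ holds for all admissible solutions, but it lies far above the roughness of the simulated chaotic states, and it is not shown here to be attained. Likewise, (\ref{eq:disp}) describes steep relief and not the small fluctuations from which $f_0$ was fitted. Computing $\gamma$ and $\xi$ would require statistical information about the chaotic state.

For $\alpha>0$, the uniqueness and smoothness of admissible solutions are open, and the bound (\ref{eq:res1}) degenerates as $\alpha\to0$. For $\alpha<0$, the blow-up is proved for straight ripples, and (\ref{eq:res3}) leaves open whether a local singularity forms before the roughness diverges. It would be interesting to know whether the blow-up survives two-dimensional perturbations, and whether noise eventually triggers it when $\alpha$ is small and negative.

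\end{document}
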